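# THE SCHRÖDINGER EVOLUTION AS A LIMIT OF DIRECT PARTICLE INTERACTION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*An explicit direct interaction among $N$ classical particles is constructed, and the resulting Hamiltonian motion is proved to converge to quantum motion as $N\to\infty$, in every dimension. For regular wave functions without nodes, the interaction involves positions only, and the particles follow Bohm's trajectories up to a negative power of $N$. If each particle also carries a unit vector, the same construction reproduces every initial state at all times, whether or not nodes occur. Singular potentials, including the Coulomb potential, are covered after a smoothing that is removed as $N\to\infty$.*

## 1. Direct Particle Interaction Versus The Wave Function

In the formulations of Madelung and Bohm [1,2], quantum motion is Newtonian motion with one extra term, the *quantum potential* (QP)

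$$Q=-\frac{\hbar^2}{2m}\frac{\Delta\sqrt\rho}{\sqrt\rho}.$$

Since $Q$ depends only on the density $\rho$ of an ensemble, one may ask whether it comes from a *direct particle interaction* (DPI) among the members of that ensemble. Shojai and Golshani [3] proposed this, and argued that a particular DPI equals the QP up to small corrections. Their calculation is formal, since it uses reciprocals and square roots of delta functions. It also compares only potentials. The quantum force contains three derivatives of $\rho$, so agreement of potentials on smooth densities does not imply agreement of the motions.

The same idea underlies the *many interacting worlds* approach of Hall, Deckert and Wiseman [4] and of Sebens [5]. A one-dimensional Hamiltonian is given in [4], with a heuristic argument for convergence to the Schrödinger evolution. The convergence theorems obtained since then concern stationary configurations of the harmonic oscillator: the ground state [6], its optimal rates [7], and excited and multidimensional states [8–10]. Kernel versions have been studied numerically, also for smoothed Coulomb potentials [11,12]. The "bohmions" of Foskett, Holm and Tronci [13] form a finite Hamiltonian system with a mollified QP, and may carry internal states. Wang [14] computes Bohmian trajectories by learning $\nabla\log\rho$ along them. We know of no earlier proof that the time-dependent motion of a finite DPI converges to the Schrödinger evolution.

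Nodes are a further obstacle. The QP can be singular there, and Wallstrom [15] observed that the density and the current then need not determine their own future (see also [16]).

Below we construct one interaction, independent of the state and of the external potential, and prove three statements about it.

(a)– For regular solutions without nodes, positions and velocities converge to the Bohmian ones at a polynomial rate (Theorem 1). No internal variable is needed for scalar wave functions.

(b)– With one internal unit vector per particle, the density, the current and the Bohmian trajectories are recovered for every Schwartz state, on every finite time interval and through all nodes (Theorem 2). This holds for a class of smooth potentials that includes decaying pair potentials and periodic potentials.

(c)– The density is recovered at all times for every $L^2$ state, and for singular or unbounded potentials (Theorem 3).

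Several tools are borrowed. The maximization that defines our DPI is a vector version of regularized score matching in statistics [17,18], which has been used for deterministic Fokker–Planck particle methods [19]. The description of a spinor by a fluid of unit vectors is due to Takabayasi and to Bohm, Schiller and Tiomno [20,21]. The stability proof uses a modulated energy [22,23]; for continuum quantum fluids see [24]. The proof rests on two further points. Our DPI obeys an exact rule of integration by parts at finite $N$, and nodes can be removed by adding a small second component that never vanishes.

## 2. An Explicit DPI

We work on the configuration space $\mathbb R^d$, in units with $m=1$ and $\hbar=2$. The Schrödinger equation is

$$\mathrm i\,\partial_t\psi=-\Delta\psi+\tfrac12V\psi. \tag{1}$$

Unless stated otherwise, $V$ is real and smooth, with bounded second derivatives. Repeated spatial indices $i,k$ are summed, and $j,l$ label particles.

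The mean of the QP is a multiple of the Fisher information, which has the standard dual form

$$2\int|\nabla\sqrt\rho|^2=\sup_{\Phi\in C_c^\infty}\int\Big(-\partial_k\Phi_k-\tfrac12|\Phi|^2\Big)\rho. \tag{2}$$

The integral on the right makes sense for point particles. Its supremum is then infinite, because $\Phi$ may vary arbitrarily fast. This suggests the following rule.

**Postulate:** *The interaction energy is the supremum (2), evaluated on the actual particles, with a cost charged for the roughness of $\Phi$.*

To make this precise, fix an integer $r>d/2+2$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of the Sobolev space $H^r$, with $\|f\|=\|(1-\Delta)^{r/2}f\|_{L^2}$. This space embeds in $C_b^2$. Its reproducing kernel is the radial function

$$K(x)=(2\pi)^{-d}\int e^{\mathrm i x\cdot\xi}(1+|\xi|^2)^{-r}\,d\xi .$$

Thus $f(a)=(f,K(\cdot-a))$. Also $K\in C_b^4$ and $\nabla K\in H^{r+1}$.

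Particle $j$ has a position $a_j$, a momentum $p_j$ and an internal unit vector $n_j\in S^2$. We write $\langle\cdot\rangle$ for the average over the $N$ particles, with every field evaluated at $a_j$. For $\Phi=(\Phi_1,\dots,\Phi_d)$ with $\Phi_k\in H^r(\mathbb R^d;\mathbb R^3)$, set

$$G_\Phi(x,n)=n\cdot\partial_k\Phi_k(x)+\tfrac12|\Phi(x)|^2,\qquad F(\Phi)=-\langle G_\Phi\rangle-\frac\epsilon2\|\Phi\|^2,\qquad \epsilon=N^{-1/2}.$$

Our DPI potential is

$$U=N\max_\Phi F(\Phi). \tag{3}$$

The functional $-F$ is quadratic and coercive, so there is a unique maximizer, which we call $Y$.

The field can be eliminated. Let $S$ be evaluation at $a_1,\dots,a_N$, let $\lambda=\sqrt N$, and put $g_k=\sum_jn_j\,\partial_kK(\cdot-a_j)$. Then

$$NF(\Phi)=(g,\Phi)-\tfrac12\big(\Phi,(\lambda+S^*S)\Phi\big),\qquad Y=\lambda^{-1}\big[g-S^*(\lambda+SS^*)^{-1}Sg\big]. \tag{4}$$

Let $\mathsf K$, $\mathsf K_k$ and $\mathsf L$ be the $N\times N$ matrices whose $(j,l)$ entries are $K$, $\partial_kK$ and $-\Delta K$ at $a_j-a_l$. Since $SS^*=\mathsf K\ge0$ and $U=\frac12(g,Y)$, we obtain

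$$U=\frac12\sum_{j,l}J_{jl}\;n_j\cdot n_l,\qquad J=\frac1{\sqrt N}\Big[\mathsf L-\mathsf K_k^{T}\big(\sqrt N+\mathsf K\big)^{-1}\mathsf K_k\Big]. \tag{5}$$

This is an exchange interaction. Its couplings are unchanged by rigid motions, so they depend only on the mutual distances of the particles.

The Hamiltonian $\sum_j\big(\frac12|p_j|^2+V(a_j)\big)+U$ gives

$$\dot a_j=p_j,\qquad \dot p_j=-\nabla V(a_j)-\nabla_{a_j}U,\qquad \dot n_j=\nabla_{n_j}U\times n_j. \tag{6}$$

The matrix $J$ and its first two derivatives are bounded, and $|n_j|=1$ is preserved. Hence (6) has a unique global solution for all initial data. If all the $n_j$ start equal, they stay constant. In that case (6) is Newton's equation with the purely positional interaction $\frac12\sum_{j,l}J_{jl}$.

We shall use two consequences of (3). First, $Y$ depends differentiably on the particle variables by (4), and $F'(Y)=0$. So $U$ may be differentiated with $Y$ held fixed:

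$$\dot p_j=-\nabla V(a_j)+\nabla_xG_Y(a_j,n_j),\qquad \dot n_j=n_j\times\partial_kY_k(a_j). \tag{7}$$

Second, $F'(Y)=0$ says that for every $k$ and every $\phi\in H^r(\mathbb R^d;\mathbb R^3)$,

$$\langle n\cdot\partial_k\phi\rangle=-\langle Y_k\cdot\phi\rangle-\epsilon\,(Y_k,\phi). \tag{8}$$

This is integration by parts for a finite sum. It holds for every configuration, however irregular.

## 3. Bohmian Motion As A Result Of DPI

In this section we compare (6) with a solution $\Psi$ of (1) that takes values in $\mathbb C^2$ and has no zeros. A scalar wave function is the case $\Psi=(\psi,0)$.

**The continuum equations.** With $\sigma$ the vector of Pauli matrices, define

$$\rho=\Psi^\dagger\Psi,\qquad \rho u_k=2\,\mathrm{Im}\,\Psi^\dagger\partial_k\Psi,\qquad \rho s=\Psi^\dagger\sigma\Psi,\qquad \rho w_k=\partial_k(\rho s),\qquad b=\partial_kw_k.$$

Then $|s|=1$ and $w_k=\partial_ks+s\,\partial_k\log\rho$. Equation (1) implies the balance laws

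$$\partial_t\rho+\partial_i(\rho u_i)=0,\qquad \partial_t(\rho s)+\partial_i\big(2\,\mathrm{Im}\,\Psi^\dagger\sigma\partial_i\Psi\big)=0,$$

$$\partial_t(\rho u_k)+\partial_i\big(4\,\mathrm{Re}\,\partial_i\Psi^\dagger\partial_k\Psi-\partial_i\partial_k\rho\big)=-\rho\,\partial_kV.$$

The vectors $\mathrm i\Psi,\sigma_1\Psi,\sigma_2\Psi,\sigma_3\Psi$ form a real orthogonal basis of $\mathbb C^2$. Expanding in it gives $\partial_i\Psi=\frac12(\mathrm iu_i+w_i\cdot\sigma)\Psi$. Therefore

$$2\,\mathrm{Im}\,\Psi^\dagger\sigma\partial_i\Psi=\rho(u_is+w_i\times s),\qquad 4\,\mathrm{Re}\,\partial_i\Psi^\dagger\partial_k\Psi=\rho(u_iu_k+w_i\cdot w_k).$$

From $\partial_i\rho=\rho s\cdot w_i$ we also get $\partial_k\partial_i\rho=\rho\,(w_k\cdot w_i+s\cdot\partial_kw_i)$. With $D=\partial_t+u\cdot\nabla$, the balance laws now give

$$\begin{aligned}
Du_k&=-\partial_kV+s\cdot\partial_kb+w_i\cdot\partial_kw_i,\\
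Ds&=s\times b,\\
Dw_i&=w_i\times b+s\times\partial_ib-(\partial_iu_k)w_k-(\partial_i\partial_ku_k)s.
\end{aligned} \tag{9}$$

The third line follows from the second, from $D\log\rho=-\partial_ku_k$, and from $D\partial_i=\partial_iD-(\partial_iu_k)\partial_k$. In the scalar case $s=e_3=(0,0,1)$, and the first line is Bohm's equation $Du=-\nabla(V+Q)$.

**Hypotheses.** Let $A\ge1$ and $M>2$. A smooth solution without zeros on $[0,T]\times\mathbb R^d$ will be called *$(A,M)$-regular* if

$$\int\rho_0=1,\qquad\int|x|^M\rho_0\le A,\qquad |u(t,0)|\le A,\qquad |w(t,0)|\le A,$$

and all spatial derivatives of $u,s,w$ of orders $1$ to $r+2$ are bounded by $A$.

The particles are *prepared in $\Psi_0$* if the $a_j(0)$ are independent with density $\rho_0$, and

$$p_j(0)=u(0,a_j(0)),\qquad n_j(0)=s(0,a_j(0)).$$

This is the only source of randomness. Let $X_j$ be the Bohmian trajectory defined by $\dot X_j=u(t,X_j)$ and $X_j(0)=a_j(0)$. By the continuity equation, the $X_j(t)$ are independent with density $\rho_t$. Below, $c$ denotes constants depending only on $d,r,M,T$.

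**A cutoff.** The field $w$ need not lie in $H^r$. Fix a smooth $0\le\theta\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $R\ge1$ put

$$\theta_R(x)=\theta(x/R),\qquad W=\theta_Rw,\qquad B=\partial_kW_k.$$

We have $|u|+|w|\le cA(1+|x|)$, so the derivatives of $W$ of orders $1$ to $r+2$ are bounded by $cA$, uniformly in $R$. Using the third line of (9) for the time derivative, we find

$$\|W\|\le cAR^{1+d/2},\qquad \|u\cdot\nabla W\|+\|\partial_tW\|\le cA^2R^{1+d/2}. \tag{10}$$

When $w,b$ are replaced by $W,B$, the three lines of (9) hold with errors $\zeta_k,\zeta',\zeta''_i$ added on the right. These vanish for $|x|<R$, and

$$|\zeta|+|\zeta'|+|\zeta''|\le cA^2\,|x|\,\mathbf 1_{|x|\ge R}. \tag{11}$$

**The modulated energy.** Put

$$q_j=p_j-u(t,a_j),\qquad\eta_j=n_j-s(t,a_j),\qquad Z=Y-W.$$

Because $F$ is quadratic with its maximum at $Y$,

$$F(Y)-F(W)=\tfrac12\langle|Z|^2\rangle+\tfrac\epsilon2\|Z\|^2,\qquad F'(W)\Phi=\langle Z_i\cdot\Phi_i\rangle+\epsilon(Z,\Phi). \tag{12}$$

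We shall control $\mathcal E=\mathcal E_1+\mathcal E_2+\mathcal E_3$, where

$$\mathcal E_1=\tfrac12\langle|q|^2\rangle+F(Y)-F(W),\qquad\mathcal E_2=\tfrac12\langle|\eta|^2\rangle,\qquad\mathcal E_3=\tfrac12\langle|a-X|^2\rangle.$$

Let $\Gamma=G_Y-G_W$, whose spatial derivatives are taken at fixed $n$. By (7) and (9), each particle obeys

$$\dot q_k=\partial_k\Gamma+\eta\cdot\partial_kB-q\cdot\nabla u_k-\zeta_k.$$

Next, $F'(Y)=0$ and $\dot n=n\times(B+\partial_iZ_i)$ give

$$\frac d{dt}\big[F(Y)-F(W)\big]=-\langle p\cdot\nabla\Gamma\rangle+\langle n\cdot(\partial_iZ_i\times B)\rangle-F'(W)\partial_tW.$$

The terms $\langle q\cdot\nabla\Gamma\rangle$ cancel in the sum, which leaves

$$\begin{aligned}
\dot{\mathcal E}_1={}&\langle q_k(\eta\cdot\partial_kB-q\cdot\nabla u_k-\zeta_k)\rangle-\langle u\cdot\nabla\Gamma\rangle\\
&+\langle n\cdot(\partial_iZ_i\times B)\rangle-\langle Z_i\cdot\partial_tW_i\rangle-\epsilon(Z,\partial_tW).
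\end{aligned} \tag{13}$$

The second and third terms contain derivatives of $Z$ at the particles, which $\mathcal E$ does not control uniformly in $N$. We remove them with (8).

**Integration by parts.** By (4), $Y$ is a finite combination of translates of $K$ and $\nabla K$. Its Fourier transform, and the gradient of that transform, are $O(|\xi|^{1-2r})$ at infinity. Hence $(1+|x|)\partial^\alpha Z\in L^2$ for $|\alpha|\le r+1$, and all the test functions used below belong to $H^r$.

We have

$$u\cdot\nabla\Gamma=n\cdot(u\cdot\nabla)\partial_iZ_i+Y_i\cdot(u\cdot\nabla)Z_i+Z_i\cdot(u\cdot\nabla)W_i,$$

$$(u\cdot\nabla)\partial_iZ_i=\partial_i(u\cdot\nabla Z_i)-\partial_k\big((\partial_iu_k)Z_i\big)+(\partial_i\partial_ku_k)Z_i.$$

Apply (8) to the two total derivatives. The first one cancels $\langle Y_i\cdot(u\cdot\nabla)Z_i\rangle$, and we get

$$\begin{aligned}
\langle u\cdot\nabla\Gamma\rangle={}&\big\langle Z_i\cdot\big[(\partial_iu_k)Y_k+(\partial_i\partial_ku_k)n+u\cdot\nabla W_i\big]\big\rangle\\
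&-\epsilon(Y_i,u\cdot\nabla Z_i)+\epsilon\big(Y_k,(\partial_iu_k)Z_i\big).
\end{aligned} \tag{14}$$

For $y=B$ or $y=s$, applying (8) to $Z_i\times y$ gives

$$\langle n\cdot(\partial_iZ_i\times y)\rangle=\langle Z_i\cdot(Y_i\times y+n\times\partial_iy)\rangle-\epsilon(Y_i,Z_i\times y). \tag{15}$$

Insert (14) and (15), with $y=B$, into (13). Use the third line of (9) for $DW_i$, and note that $Z_i\cdot(Z_i\times B)=0$. The result is the exact identity

$$\begin{aligned}
\dot{\mathcal E}_1={}&\langle q_k(\eta\cdot\partial_kB-q\cdot\nabla u_k-\zeta_k)\rangle\\
&+\big\langle Z_i\cdot\big[\eta\times\partial_iB-(\partial_iu_k)Z_k-(\partial_i\partial_ku_k)\eta-\zeta_i''\big]\big\rangle\\
&+\epsilon\big[(Y_i,u\cdot\nabla Z_i)-(Y_k,(\partial_iu_k)Z_i)-(Y_i,Z_i\times B)-(Z,\partial_tW)\big].
\end{aligned} \tag{16}$$

For the internal vectors we have

$$\dot\eta=\eta\times B+n\times\partial_iZ_i-q\cdot\nabla s-\zeta',\qquad \eta\cdot(n\times\partial_iZ_i)=-n\cdot(\partial_iZ_i\times s).$$

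Using (15) with $y=s$, together with $W_i\times s=-\theta_R\,s\times\partial_is$, we obtain

$$\dot{\mathcal E}_2=-\big\langle Z_i\cdot\big[(\eta+(1-\theta_R)s)\times\partial_is\big]\big\rangle-\langle\eta\cdot(q\cdot\nabla s+\zeta')\rangle+\epsilon(Y_i,Z_i\times s). \tag{17}$$

Finally, $\dot a_j-\dot X_j=q_j+u(t,a_j)-u(t,X_j)$ gives $\dot{\mathcal E}_3\le cA\mathcal E$.

**Closing the estimate.** Let $\tau=\langle|a|^2\mathbf 1_{|a|\ge R}\rangle$. By (11) and (12), every particle average in (16) and (17) is bounded by $cA^2(\mathcal E+\tau)$.

For the terms with $\epsilon$, multiplication by $\nabla u$, $B$ or $s$ has norm at most $cA$ on $H^r$. Moreover, for $f,g\in\{Z,W\}$,

$$|(u\cdot\nabla f,g)+(f,u\cdot\nabla g)|\le cA\|f\|\|g\|.$$

To see this, write the inner product as a combination of the integrals $\int\partial^\alpha f\cdot\partial^\alpha g$ with $|\alpha|\le r$. The terms in which $u$ is not differentiated add up to $-\int(\partial_ku_k)\,\partial^\alpha f\cdot\partial^\alpha g$. The other terms contain at most $r$ derivatives of each of $f$ and $g$.

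Writing $Y=W+Z$ and using (10), each term with $\epsilon$ is therefore at most $cA^2\epsilon(\|Z\|^2+R^{d+2})$.

If $|a_j|\ge R$, then either $|a_j-X_j|\ge|a_j|/2$ or $|X_j|\ge|a_j|/2\ge R/2$. Hence $\tau\le8\mathcal E_3+cR^{2-M}\langle|X|^M\rangle$. Altogether,

$$\dot{\mathcal E}\le cA^2\big(\mathcal E+\epsilon R^{d+2}+R^{2-M}\langle|X|^M\rangle\big). \tag{18}$$

The linear growth of $u$ gives $1+|X_j(t)|\le e^{cA}(1+|a_j(0)|)$. Thus $\mathbb E\sup_{t\le T}\langle|X|^M\rangle\le e^{cA}$.

**The initial value.** At $t=0$ the quantities $q$, $\eta$ and $a-X$ vanish, so $2\mathcal E(0)=F'(W)Z$ by (12). Consider the random functional

$$\Xi(\Phi)=\langle s\cdot\partial_i\Phi_i+w_i\cdot\Phi_i\rangle. \tag{19}$$

It is an average of $N$ independent elements of the dual of $H^r$, with norms at most $cA(1+|a_j|)$. They have mean zero, because $\int\partial_i(\rho s\cdot\Phi_i)=0$ for compactly supported $\Phi$, and such $\Phi$ are dense. Hence $\mathbb E\|\Xi\|^2\le cA^3/N$.

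From the definition of $F$,

$$F'(W)Z=-\Xi(Z)+\langle(w_i-W_i)\cdot Z_i\rangle-\epsilon(W,Z).$$

The Cauchy–Schwarz inequality now gives $\mathcal E(0)\le c\big(\epsilon^{-1}\|\Xi\|^2+A^2\tau(0)+\epsilon\|W\|^2\big)$. Therefore

$$\mathbb E\,\mathcal E(0)\le cA^3\Big(\frac1{\epsilon N}+R^{2-M}+\epsilon R^{d+2}\Big). \tag{20}$$

Recall that $\epsilon=N^{-1/2}$, choose $R=N^{1/(2M+2d)}$, and apply Gronwall's lemma to (18) and (20). Since $u$ and $s$ are Lipschitz with constant $cA$, we have proved the following.

**Theorem 1.** *Let $\Psi$ be an $(A,M)$-regular solution of (1) on $[0,T]$. Let the particles be prepared in $\Psi_0$ and move by (6). Then for every $N$,*

$$\mathbb E\sup_{t\le T}\frac1N\sum_{j=1}^N\Big(|a_j-X_j|^2+|\dot a_j-\dot X_j|^2+|n_j-s(t,X_j)|^2\Big)\le e^{cA^2}N^{-\gamma},\qquad\gamma=\frac{M-2}{2(M+d)}, \tag{21}$$

*where $c=c(d,r,M,T)$. For a scalar wave function, all $n_j$ equal $e_3$ at all times, and the interaction depends on positions only.*

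## 4. Arbitrary States As A Result Of Internal Structure

We now remove the assumption that there are no nodes. The plan is to find one scalar solution $\chi$ that never vanishes, and to apply Theorem 1 to a spinor formed from $\psi$ and a small multiple of $\chi$. We obtain $\chi$ as a broad, fast wave packet. That such a packet is only weakly distorted by the potential is familiar from high-velocity scattering [25]. Here we need a pointwise version of this fact on all of $\mathbb R^d$.

Call $V$ *admissible* if it is bounded with all its derivatives and, for some unit vector $\omega$,

$$\lim_{\Lambda\to\infty}\ \sup_x\Big|\frac1\Lambda\int_0^\Lambda\partial^\alpha V(x+t\omega)\,dt\Big|=0\qquad\text{for all }|\alpha|\ge1. \tag{22}$$

Finite sums of Schwartz functions of nonzero linear images of $x$ are admissible: take $\omega$ outside the kernels of the linear maps. This covers smooth barriers, wells and pair potentials. Smooth periodic potentials are also admissible: take $\omega$ orthogonal to no nonzero reciprocal lattice vector, and use the Fourier series.

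**A weighted bound.** For $L\ge1$ let

$$h(x)=(1+|x/L|^2)^{-(d+2)/2},\qquad |g|_\nu=\max_{|\alpha|\le\nu}\ \sup_x\frac{|\partial^\alpha g(x)|}{h(x)}.$$

With constants independent of $L$,

$$h(z)\le C(1+|x-z|)^{d+2}h(x),\qquad|\partial^\alpha h|\le C_\alpha L^{-|\alpha|}h. \tag{23}$$

Let $\mathcal U(t,t')$ be the propagator of $\mathrm i\partial_tf=-\Delta f+v(t,x)f$, where $v$ is real, smooth, and bounded with all its spatial derivatives. We claim that for each $\nu$ there is a $\nu'$ such that

$$|\mathcal U(t,t')g|_\nu\le C|g|_{\nu'},\qquad0\le t'\le t\le T, \tag{24}$$

where $C$ depends only on $\nu,d,T$ and the bounds on $v$.

For $z\in\mathbb Z^d$, consider the norm

$$\sum_{|\alpha|+|\beta|\le\nu'}\|(x-z)^\beta\partial^\alpha g\|_{L^2}.$$

The free group is bounded in this norm for $|t|\le T$, because $(x-z)e^{\mathrm it\Delta}=e^{\mathrm it\Delta}(x-z-2\mathrm it\nabla)$. Multiplication by $v$ is also bounded. The Dyson series then bounds $\mathcal U$, uniformly in $z$.

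Split $g=\sum_zg_z$, using a partition of unity formed by the integer translates of one function in $C_c^\infty$. For $\nu'$ large enough and $|\alpha|\le\nu$, Sobolev embedding gives

$$|\partial^\alpha\mathcal Ug_z(x)|\le C(1+|x-z|)^{-2d-3}\,h(z)\,|g|_{\nu'}.$$

Summing over $z$ with the help of (23) proves (24).

**A solution without zeros.** Let $V$ be admissible. For $\kappa>0$ put

$$v(t,x)=\tfrac12V(x+2\kappa t\omega),\qquad\Theta(t,x)=\int_0^tv(t',x)\,dt',\qquad f^0=e^{-\mathrm i\Theta}h,\qquad f=\mathcal U(t,0)h.$$

The bounds on $v$, and hence the constants in (24), do not depend on $\kappa$. For $|\alpha|\ge1$,

$$\partial^\alpha\Theta=\frac1{4\kappa}\int_0^{2\kappa t}\partial^\alpha V(x+t'\omega)\,dt'.$$

By (22) and the boundedness of $\partial^\alpha V$, this tends to zero uniformly on $[0,T]\times\mathbb R^d$ as $\kappa\to\infty$. Together with (23), it follows that $\sup_{t\le T}|\Delta f^0|_{\nu'}\to0$ as $\kappa,L\to\infty$, for every $\nu'$.

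Since $\mathrm i\partial_tf^0=vf^0$, Duhamel's formula gives

$$f(t)-f^0(t)=\mathrm i\int_0^t\mathcal U(t,t')\,\Delta f^0(t')\,dt'.$$

By (24) we can fix $\kappa$ and $L$, depending on $V$ and $T$, so that $|f-f^0|\le h/2$. As $|f^0|=h$, we get $|f|\ge h/2$. The Galilean transform

$$\chi(t,x)=\|h\|_{L^2}^{-1}\,e^{\mathrm i\kappa\omega\cdot x-\mathrm i\kappa^2t}\,f(t,x-2\kappa t\omega)$$

is a normalized smooth solution of (1). By the lower bound on $f$ and by (24), it satisfies on $[0,T]\times\mathbb R^d$

$$|\chi|\ge C^{-1}(1+|x|)^{-d-2},\qquad|\partial^\alpha\chi|\le C_\alpha(1+|x|)^{-d-2}. \tag{25}$$

Its initial value is a multiple of $e^{\mathrm i\kappa\omega\cdot x}h(x)$.

**Filling the nodes.** Let $\psi$ solve (1), with $\psi_0$ a normalized Schwartz function. For $N\ge3$ define

$$\Psi^\delta=\big(\sqrt{1-\delta^2}\,\psi,\ \delta\chi\big),\qquad\delta^2=(\log N)^{-1/(r+4)}. \tag{26}$$

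By (24), $\psi$ obeys the upper bounds in (25). Hence $|\partial^\alpha\Psi^\delta|\le C_\alpha\delta^{-1}|\Psi^\delta|$.

Any derivative of order at most $r+2$ of $u$, $s$ or $w$ is a polynomial in the components of $\partial^\beta\Psi^\delta/|\Psi^\delta|$ and their conjugates. Each monomial has at most $r+3$ factors with $\beta\ne0$. The fourth moment of $|\Psi_0^\delta|^2$ is bounded uniformly in $\delta$. So $\Psi^\delta$ is $(A,4)$-regular, with

$$A=C\delta^{-(r+3)},\qquad A^2=C^2(\log N)^{(r+3)/(r+4)}=o(\log N).$$

For particles prepared in $\Psi_0^\delta$, the right side of (21) is therefore $N^{-1/(d+4)+o(1)}$.

Let $\varphi$ be a *test function*, by which we mean that $|\varphi|\le1$ and $\mathrm{Lip}\,\varphi\le1$. The $X_j(t)$ are independent with density $\rho_t$, and $|u|\le C/\delta$. By (21) and the variance bound for independent samples, $\langle\varphi\rangle$ and $\langle p\varphi\rangle$ differ in mean from $\int\varphi\rho$ and $\int\varphi\rho u$ by at most a negative power of $N$.

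Write $P^\psi=2\,\mathrm{Im}\,\bar\psi\nabla\psi$ for the current of $\psi$. The two components of (26) do not interfere:

$$\rho=(1-\delta^2)|\psi|^2+\delta^2|\chi|^2,\qquad\rho u=(1-\delta^2)P^\psi+\delta^2P^\chi. \tag{27}$$

Thus $\rho$ and $\rho u$ are within $C\delta^2$ of $|\psi|^2$ and $P^\psi$ in $L^1$.

For the trajectories we use the global existence theorem of Berndl et al. [26]. For bounded smooth $V$ and $\psi_0$ in the domain of every power of the Hamiltonian, it states the following. For $|\psi_0|^2$-almost every $x$, the integral curve $X^\psi(t;x)$ of $P^\psi/|\psi|^2$ starting at $x$ exists for all times and meets no node.

By (27), $u\to P^\psi/|\psi|^2$ in $C^1$ on a compact space-time tube around such a curve, as $\delta\to0$. The trajectory of $\Psi^\delta$ starting at $x$ therefore converges to $X^\psi(\cdot\,;x)$ uniformly on $[0,T]$. The law of $a_j(0)$ is within $2\delta^2$ of $|\psi_0|^2$ in $L^1$. Dominated convergence and (21) now complete the proof of the following.

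**Theorem 2.** *Let $V$ be admissible, let $T>0$, and let $\psi_0$ be any normalized Schwartz function. Prepare the particles in the state (26) at $t=0$, and let them move by (6). Then for all $t\le T$ and all test functions $\varphi$,*

$$\mathbb E\Big|\langle\varphi\rangle-\int\varphi|\psi_t|^2\Big|+\mathbb E\Big|\langle p\varphi\rangle-\int\varphi P^{\psi_t}\Big|\le C(\log N)^{-1/(r+4)}, \tag{28}$$

*where $C$ depends only on $d,r,V,T,\psi_0$. Moreover,*

$$\lim_{N\to\infty}\mathbb E\,\frac1N\sum_{j=1}^N\min\Big\{1,\ \sup_{t\le T}\big|a_j(t)-X^\psi(t;a_j(0))\big|\Big\}=0, \tag{29}$$

*where a term is counted as $1$ if its Bohmian trajectory is undefined. No assumption is made on the nodes of $\psi$.*

**Rough states and singular potentials.** Now let $V\in L^2_{\rm loc}$ be real, with $H=-\Delta+V/2$ essentially self-adjoint on $C_c^\infty$. Choose real $V^{(\ell)}\in C_c^\infty$ converging to $V$ in $L^2_{\rm loc}$. If $V$ is itself admissible, take $V^{(\ell)}=V$ instead.

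The corresponding operators $H^{(\ell)}$ converge to $H$ on the core $C_c^\infty$. By the Trotter–Kato theorem [27], $e^{-\mathrm itH^{(\ell)}}\to e^{-\mathrm itH}$ strongly, uniformly on bounded time intervals.

Fix Schwartz functions $\phi_1,\phi_2,\dots$ forming a dense subset of the unit sphere of $L^2$. By Theorem 2 there are integers $N_1<N_2<\cdots$ with the following property. For $N\ge N_\ell$, the bound (28) is at most $1/\ell$ for the potential $V^{(\ell)}$, the time $T=\ell$, and each of the states $\phi_1,\dots,\phi_\ell$.

For $N_\ell\le N<N_{\ell+1}$ put $V_N=V^{(\ell)}$. Given a normalized $\psi_0$, use the preparation belonging to the nearest of those $\ell$ states. For $t\le\ell$, the error in the density is then at most

$$\frac1\ell+2\min_{\nu\le\ell}\|\phi_\nu-\psi_0\|_{L^2}+2\big\|(e^{-\mathrm itH^{(\ell)}}-e^{-\mathrm itH})\psi_0\big\|_{L^2}.$$

This tends to zero uniformly on bounded time intervals, which proves our last theorem.

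**Theorem 3.** *Let $V\in L^2_{\rm loc}(\mathbb R^d)$ be real, with $H=-\Delta+V/2$ essentially self-adjoint on $C_c^\infty$. There are smooth potentials $V_N\to V$ in $L^2_{\rm loc}$, independent of the state, with the following property. For every normalized $\psi_0\in L^2$ and each $N$, there are independent, identically distributed initial data for which the motion (6), with external potential $V_N$, satisfies*

$$\lim_{N\to\infty}\ \sup_{t\le T}\ \sup_\varphi\ \mathbb E\Big|\langle\varphi\rangle-\int\varphi\,|e^{-\mathrm itH}\psi_0|^2\Big|=0\qquad\text{for every }T>0.$$

*Here $\varphi$ runs over the test functions. If $V$ is admissible, one may take $V_N=V$.*

## 5. Observations

(a)– Gaussian packets in a quadratic potential have $u$ and $w$ affine in $x$, so they are regular for every $T$ and $M$. For them, Theorem 1 gives a root mean square error $O(N^{-\beta})$ for every $\beta<1/4$, in every dimension and with positions only. The regular scalar class also contains every normalized solution obeying (25), and Section 4 constructs such solutions for every admissible $V$ and every $T$.

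(b)– Many-body systems are included. Different masses are absorbed by rescaling the coordinates. Each member of the ensemble is then a copy of the whole system, and it carries a single unit vector however large $d$ is. By Kato's self-adjointness theorem [27], Theorem 3 covers atoms and molecules with Coulomb forces. Entangled states and states with exchange symmetry need no separate treatment.

(c)– Theorem 2 fails for every scheme whose initial data depend on $\psi_0$ only through its density and current, whatever the dynamics. The argument is Wallstrom's [15]. Take $V=0$ and nonzero $g_1,g_2\in C_c^\infty$ with disjoint supports. The states $g_1+e^{\mathrm i\vartheta}g_2$ all have the same density and current. For $t>0$ the two evolved packets are nonzero real-analytic functions, so their product is not identically zero, and the density depends on $\vartheta$.

In our model the missing phase is stored in the internal vectors. By (26), $s_1+\mathrm is_2$ is a positive multiple of $\bar\psi\chi$. The state and the function $\chi$ enter only through the initial data. Neither appears in the Hamiltonian.

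(d)– The positional DPI also has the correct ground states, which is the question studied for the oscillator in [6,7]. Let $V$ be continuous and tend to $+\infty$ at infinity. Let $\phi>0$ be the normalized ground state of $-2\Delta+V$, with energy $E$. Let $E_N$ be the minimum of $\langle V\rangle+U/N$ over positions, with all $n_j=e_3$.

Sample the positions from $\phi^2$, and put $s=e_3$ and $w_k=2e_3\,\partial_k\phi/\phi$. With $\Xi$ as in (19), completing two squares gives

$$F(\Phi)\le\tfrac12\langle|w|^2\rangle+\frac{\|\Xi\|^2}{2\epsilon}.$$

Since $\int|w|^2\phi^2=4\int|\nabla\phi|^2<\infty$, we have $\mathbb E\|\Xi\|^2\le C/N$. Taking expectations yields $E_N\le E+CN^{-1/2}$.

As $U\ge0$, the empirical measures of the minimizers are tight. Let $\mu$ be the limit of a subsequence. Inserting a fixed $\Phi$ in (3), passing to the limit, and then using (2), we get along this subsequence

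$$\liminf E_N\ge\int V\,d\mu+2\int|\nabla\sqrt\mu|^2\ge E.$$

Hence $E_N\to E$. By uniqueness of the ground state, the minimizing configurations converge weakly to $\phi^2$.

(e)– The results have the following limits. They concern prepared initial data, and do not show that generic classical data behave quantum mechanically. The rate through nodes is only logarithmic, Theorem 3 has no rate, and no rate is claimed to be optimal. The constants depend on $d$ and $T$, so there is no conflict with the argument of Hackebill and Poirier [28] that a fixed finite ensemble fails after enough branching. We have not determined whether the purely positional model can follow a wave function with vortices. The gravitational proposal of [3] is not addressed.

## 6. Conclusion

The proposal that quantal behaviour arises from a direct interaction within an ensemble holds as a theorem about motions. The interaction (5) is finite, explicit and relational. With positions alone it reproduces regular Bohmian flows at a polynomial rate. With one internal unit vector per particle it reproduces the Schrödinger evolution of every state, in every dimension and at all times. Whether a polynomial rate can be kept through nodes remains open.
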